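\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Largeness at and below $p$-deficiency one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

One of the oldest ways of showing that a group is infinite is to count its
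relators. Golod and Shafarevich answered Burnside's question by a weighted
count of this kind. Schlage-Puchta \cite{SP} later found a much simpler
weighting, in which a relator is cheap if it is a high power. For a prime $p$,
the \emph{$p$-deficiency} of a presentation $\langle X|R\rangle$ is
\[|X|-\sum_{r\in R}p^{-\nu_p(r)},\]
where $p^{\nu_p(r)}$ is the largest power of $p$ such that $r$ is a
$p^{\nu_p(r)}$th power in the free group $F(X)$. For finite presentations this
count detects much more than infiniteness. Recall that a group is
\begin{itemize}
\item \emph{large} if it has a subgroup of finite index which maps onto a
non-abelian free group;
\item \emph{$p$-large} if this subgroup can be chosen normal and of $p$-power
index.
\end{itemize}
Button and Thillaisundaram \cite{BT} proved that a finite presentation of
$p$-deficiency greater than one defines a $p$-large group, extending the theorem
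of Baumslag and Pride \cite{BP} on deficiency at least two.

The critical value one has been studied several times since. Thillaisundaram
\cite{Th} showed that a group with a finite presentation of $p$-deficiency one
has a finite index subgroup mapping onto $\Z$, and that it is $p$-large if the
root of some relator has smaller order in every finite quotient than the
presentation prescribes. Barnea and Schlage-Puchta \cite{BS} obtained largeness
when all relators are also $q$th powers for a second prime $q$.
Zer\'on-Medina Laris \cite{Z2} extended these results. He showed that the only
case remaining is the one where every root has its prescribed order in some
finite quotient, and left this case open.

Our main result settles that case whenever some relator is a $p$th power. The
\emph{$p$-type} of a presentation is the unordered list of those numbers
$p^{\nu_p(r)}$ which exceed $1$.

\begin{thm*}
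Let $G$ have a finite presentation of $p$-deficiency at least one. Then $G$ is
$p$-large, except possibly when the $p$-deficiency equals one and
\begin{enumerate}
\item the $p$-type is empty, so that the presentation has deficiency one; or
\item $p=2$ and the $2$-type is $(2,2)$, $(2,2,2,2)$ or $(2,4,4)$; or
\item $p=3$ and the $3$-type is $(3,3,3)$.
\end{enumerate}
In cases (2) and (3), $G$ fails to be $p$-large if and only if its largest
residually-$p$ quotient is virtually abelian.
\end{thm*}

No type can be removed from this list, as is shown by $\Z$, the infinite dihedral
group and three plane crystallographic groups. Nor can the bound one be lowered,
because of finite cyclic $p$-groups. For $p\ge5$ the theorem says that a single
$p$th power among the relators is enough to make $p$-deficiency one imply
$p$-largeness. It may be compared with the theorem of St\"ohr \cite{St} that a
deficiency one presentation with a proper power relator defines a large group.

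We also prove a version for arbitrary exponents (Theorem \ref{thm:general}), in
which the exceptions are, modulo the finite residual, exactly six Euclidean
groups. Applications include the Euclidean generalised triangle groups and, for
finite presentations, the question in \cite{BT} of which virtually soluble groups
have $p$-deficiency one.

The proof passes through a result below the critical value. Suppose that a
presentation of deficiency $k+1$ is supplemented by $n$ relators $w_i^p$. The
theorem of \cite{BT} applies when $n<pk$. We show that if $k>600p^2$ and the
$w_i$ are non-zero in mod $p$ homology, then $n\le(p+\frac1{4p})k$ is enough
(Theorem \ref{thm:below}). The $p$-deficiency here can be arbitrarily negative.
The idea is to regard the $w_i$ as the coordinates of a linear code, and to look
for a codeword with few, but not too few, zeros.

One might hope to go much further. Lackenby \cite{La1} asked whether a finitely
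presented group must be large once it has a subnormal series, with indices powers
of $p$, along which mod $p$ homology grows linearly. This would contain the
largeness of all groups above. We show that the answer is negative for every $p$,
and that for $p=2$ a linear bound on $n$ in Theorem \ref{thm:below} is the most
that can be true.

Section 1 fixes notation and recalls the results we use. Sections 2 and 3 treat
$p$-deficiency less than one and equal to one respectively, and Section 4 deals
with arbitrary exponents. The applications are in Section 5, and the
counterexamples, which have property (T), are in Section 6.

\section{Some basics}

We write $\mathrm d_p(G)=\dim H_1(G;\F_p)$ and $b_1(G)=\dim H_1(G;\Q)$. A
subgroup of $G$ is \emph{$p$-open} if it contains a normal subgroup of $G$ of
$p$-power index, or equivalently if it is subnormal of $p$-power index. If a
$p$-open subgroup of $G$ is $p$-large then so is $G$, by \cite[Section 3]{BT}.
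We use the following two theorems.

\begin{thm}[\cite{BT}, Theorem 2.2]\label{thm:BT}
A finite presentation of $p$-deficiency greater than one defines a $p$-large
group.
\end{thm}

\begin{thm}[\cite{La2}, Theorem 1.15]\label{thm:La}
A finitely presented group $G$ is $p$-large if and only if it has a series of
finite index subgroups $G=G_1\trianglerighteq G_2\trianglerighteq\ldots$, with
each $G_i/G_{i+1}$ an elementary abelian $p$-group, such that
$\inf_i \mathrm d_p(G_i/G_{i+1})/[G:G_i]>0$.
\end{thm}

It is convenient to make the exponents of the relators part of the data.

\begin{defn*}
A \emph{marked presentation} is a finite presentation
\[\cP=\langle X|w_1^{m_1},\ldots,w_r^{m_r}\rangle\]
with specified words $w_i$ and integers $m_i\ge1$. A relator is \emph{plain} if
$m_i=1$. Otherwise it is a \emph{power relator}, with \emph{root} $w_i$ and
\emph{exponent} $m_i$. The \emph{type} of $\cP$ is the list of exponents of its
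power relators. If there are $s$ plain relators, we put
\[n(\cP)=r-s,\qquad k(\cP)=|X|-1-s,\qquad e(\cP)=|X|-1-\sum_{i=1}^r\frac1{m_i}.\]
\end{defn*}

Thus $k(\cP)=e(\cP)+\sum_{m_i>1}1/m_i$. If a presentation is marked by the numbers
$p^{\nu_p(r)}$, then its $p$-deficiency is $1+e(\cP)$. If $\cP$ presents $G$ and
all its power relators have exponent divisible by $p$, then these relators vanish
in mod $p$ homology, so
\begin{equation}\label{eq:dp}
\mathrm d_p(G)\ge k(\cP)+1.
\end{equation}

We recall the rewriting process of \cite{SP}, in a form that applies to any
subgroup $H$ of finite index in $G$. The preimage of $H$ in $F(X)$ is free of rank
$1+[G:H](|X|-1)$. For each $i$, consider the cycles of $w_i$ on the right cosets
of $H$. A cycle through $Ht$ has length $\ell$ dividing $m_i$, and we assign to it
the single relator
\[(tw_i^{\ell}t^{-1})^{m_i/\ell}.\]
The other Reidemeister--Schreier relators from this cycle are conjugates of this
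one, so we obtain a marked presentation $\cP_H$ of $H$. The lengths of the cycles
of $w_i$ sum to $[G:H]$, and therefore
\begin{equation}\label{eq:mult}
e(\cP_H)=[G:H]\,e(\cP).
\end{equation}

\begin{defn*}
A marked presentation of $G$ is \emph{$p$-elementary} if every power relator has
exponent $p$ and every root has non-zero image in $H_1(G;\F_p)$.
\end{defn*}

If $\cP$ is $p$-elementary then so is $\cP_H$, because the roots of $\cP_H$ are
conjugates in $G$ of roots of $\cP$. For a homomorphism $\chi:G\to\F_p$, let
$z(\chi)$ be the number of power relators whose root lies in $\ker\chi$. Each of
these gives $p$ power relators for $\ker\chi$, and each of the others gives one
plain relator. So for $\chi\ne0$ we have
\begin{equation}\label{eq:ker}
n(\cP_{\ker\chi})=p\,z(\chi),\qquad k(\cP_{\ker\chi})=p\,k(\cP)-n(\cP)+z(\chi).
\end{equation}

\section{Groups with $p$-deficiency less than one}

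Our first lemma is not new. It is the argument of Baumslag and Pride as adapted by
St\"ohr \cite{St}, and it also follows from Howie's criterion \cite{How} on the
Alexander polynomial. We include the short proof.

\begin{lem}\label{lem:stohr}
Let $\cP$ be a marked presentation of $G$ with $k(\cP)\ge1$ in which every power
relator has exponent divisible by $p$. If $G$ maps onto $\Z$, then $G$ is
$p$-large.
\end{lem}

\begin{proof}
After a change of free basis, the generators are $t,x_1,\ldots,x_d$, and the
surjection $\phi:G\to\Z$ has $\phi(t)=1$ and $\phi(x_j)=0$. There are
$s=d-k(\cP)<d$ plain relators. The kernel of $\phi$ is generated by the
$x_{j,a}=t^ax_jt^{-a}$, subject to the conjugates of the relators by powers of
$t$. Roots have finite order in $G$ and so lie in $\ker\phi$. Hence the power
relators are $p$th powers of words in the $x_{j,a}$.

Choose $A$ such that each relator of $\cP$ involves only $x_{j,a}$ with $|a|\le A$.
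Consider assignments $x_{j,a}\mapsto c(j,a)\in\F_p$ which vanish unless
$0\le a<B$. These form a space of dimension $dB$, and at most $s(B+2A)$ linear
conditions ensure that $c$ is a homomorphism on $\ker\phi$. For large $B$ there is
therefore a non-zero solution $c$.

Put $S=B+2A$ and let $M\ge3S$ be a power of $p$. Let $g_0,g_1,g_2$ generate the
factors of $C_p*C_p*C_p$. Send $x_{j,a}$ to $g_h^{c(j,a')}$ if $a\equiv a'+hS$
modulo $M$ with $0\le a'<B$ and $h\in\{0,1,2\}$, and to $1$ otherwise. Each
relator of $\ker\phi$ meets at most one of these blocks of $B$ consecutive
indices, so it is sent to $1$. The resulting surjection is invariant under
conjugation by $t^M$, so it extends to $\phi^{-1}(M\Z)$. Finally $C_p*C_p*C_p$ has
a normal subgroup of index $p$ which is free of rank $2p-2\ge2$.
\end{proof}

Passing to a subgroup of index $p$ turns some power relators into plain ones. We
need enough of this to happen for a surjection onto $\Z$ to appear, but not so
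much that $k$ drops to zero.

\begin{lem}\label{lem:window}
Let $\cP$ be a $p$-elementary presentation of $G$, with $n=n(\cP)$ and $k=k(\cP)$.
If some non-zero $\chi:G\to\F_p$ satisfies
\[n-pk<z(\chi)<k,\]
then $G$ is $p$-large.
\end{lem}

\begin{proof}
Put $H=\ker\chi$. By \eqref{eq:ker} we have $k(\cP_H)\ge1$, so by Lemma
\ref{lem:stohr} it is enough to map $H$ onto $\Z$.

Let $\omega(g)=\exp(2\pi i\chi(g)/p)$, and let each generator $x$ act on $\C$ by
$u\mapsto\omega(x)u+c_x$, with the $c_x$ to be chosen. A root outside $H$ acts as
a rotation of order $p$, so its relator holds automatically. Each other relator
imposes one homogeneous linear condition on the $c_x$. Thus the actions of $G$
obtained in this way form a space of dimension at least $k+1-z(\chi)\ge2$. Those
with a global fixed point $u_0$ have $c_x=(1-\omega(x))u_0$, and form a line. So
some action has no global fixed point, and its image is infinite. The image of $H$
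is then an infinite finitely generated group of translations.
\end{proof}

Such a $\chi$ will be supplied by the next lemma. A uniformly random $\chi$ has
$n/p$ zeros on average, which is too many, so we bias the choice.

\begin{lem}\label{lem:code}
Suppose $k>600p^2$ and $n\le(p+\frac1{4p})k$. Let $v_1,\ldots,v_n$ be non-zero
vectors over $\F_p$ whose span has dimension $\kappa\ge9k/10$. Then there is a
linear form $\chi$ for which the number $z$ of indices $i$ with $\chi(v_i)=0$
satisfies $k/(4p)<z<k$.
\end{lem}

\begin{proof}
Write $c=1/(4p)\le1/8$ and $\gamma=1/(4(p-1))\le1/4$. We may assume that
$v_1,\ldots,v_\kappa$ is a basis of the span. Choose
$\chi(v_1),\ldots,\chi(v_\kappa)$ independently, each equal to $0$ with
probability $1/(2p)$ and otherwise uniform on $\F_p\setminus\{0\}$. Every
non-trivial character of $\F_p$ has mean $-\beta$ under this distribution, where
$\beta=1/(2(p-1))$. So if $v$ has $j\ge1$ non-zero coordinates, then
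\[p\cdot\Pr(\chi(v)=0)=1+(p-1)(-\beta)^j\le1+\gamma,\]
and the left hand side is $1/2$ for a basis vector. It follows that
\begin{align*}
p\,\mathbb E z&\le\kappa/2+(n-\kappa)(1+\gamma)
\le k\left((p+c)(1+\gamma)-\tfrac9{10}(\tfrac12+\gamma)\right)\\
&=k\left(p+c+\tfrac14+\gamma(c+\tfrac1{10})-\tfrac9{20}\right)
\le k\left(p-\tfrac3{160}\right).
\end{align*}

The number of zeros among the basis vectors is at most $z$. It is binomial, with
mean $\mu\ge9k/(20p)$ and variance at most $\mu$. As $ck\le5\mu/9$, Chebyshev's
inequality gives
\[\Pr(z\le ck)\le\frac{81}{16\mu}\le\frac{45p}{4k}<\frac3{160p}.\]
If $z$ never lay strictly between $ck$ and $k$, we would get
$p\,\mathbb Ez>k(p-\frac3{160})$, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:below}
Let $\cP$ be a $p$-elementary presentation of $G$ with $k(\cP)>600p^2$ and
\[n(\cP)\le\left(p+\frac1{4p}\right)k(\cP).\]
Then $G$ is $p$-large.
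\end{thm}

\begin{proof}
By Theorem \ref{thm:BT} we may assume that $n(\cP)\ge p\,k(\cP)$. Put $G_1=G$ and
$\cP_1=\cP$. Given a presentation $\cP_i$ of $G_i$, let $U_i$ be the span of its
roots in $V_i=H_1(G_i;\F_p)$. Let $G_{i+1}$ be the kernel of $G_i\to V_i/U_i$, and
let $\cP_{i+1}$ be obtained from $\cP_i$ by rewriting. The subgroup $G_{i+1}$ is
normal in $G_i$ and contains all the roots, so every cycle in the rewriting has
length one. Hence $\cP_i$ is $p$-elementary, with
\[k_i:=k(\cP_i)=[G:G_i]\,k(\cP),\qquad n_i:=n(\cP_i)=[G:G_i]\,n(\cP).\]

If $\dim U_i<9k_i/10$ for all $i$, then $\mathrm d_p(G_i/G_{i+1})>k_i/10$ by
\eqref{eq:dp}, and Theorem \ref{thm:La} applies. Otherwise Lemma \ref{lem:code}
provides, for some $i$, a homomorphism $\chi:G_i\to\F_p$ with
$n_i-pk_i\le k_i/(4p)<z(\chi)<k_i$. It is non-zero because $z(\chi)<n_i$. So $G_i$
is $p$-large by Lemma \ref{lem:window}, and hence so is $G$.
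\end{proof}

For example, let $d>600p^2+1$, and take any $n\le(p+\frac1{4p})(d-1)$ words, each
having exponent sum prime to $p$ in some generator. Then
$\langle x_1,\ldots,x_d|w_1^p,\ldots,w_n^p\rangle$ is $p$-large, although its
$p$-deficiency can be as low as about $-d/(4p^2)$. There are also $p$-large
examples of very negative $p$-deficiency in \cite{Z2}. Those arise for the
opposite reason, namely that their roots die in every finite quotient.

\section{Groups with $p$-deficiency one}

Let $\cC_p$ be the class of $p$-elementary presentations $\cP$ with $e(\cP)=0$ and
$n(\cP)\ge1$ whose group is \emph{not} $p$-large. Note that $n(\cP)=p\,k(\cP)$ for
these. Theorem \ref{thm:below} shows that $k$ is bounded on $\cC_p$, and we now
examine a presentation for which it is maximal.

\begin{prop}\label{prop:class}
Let $\cP\in\cC_p$ present $G$. Then $(p,k(\cP))$ is $(2,1)$, $(2,2)$ or $(3,1)$.
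Moreover, if $\psi:G\to\F_p$ is non-zero on every root, then $b_1(\ker\psi)\le2$.
\end{prop}

\begin{proof}
Let $K$ be the maximum of $k$ on $\cC_p$. Take any $\cP\in\cC_p$, with group $G$,
and any non-zero $\chi:G\to\F_p$ with $z(\chi)>0$. By \eqref{eq:mult} and
\eqref{eq:ker}, $\cP_{\ker\chi}$ lies in $\cC_p$ and has $k=z(\chi)$. Together with
Lemma \ref{lem:window}, this gives
\begin{equation}\label{eq:z}
k(\cP)\le z(\chi)\le K.
\end{equation}
If the roots span $V=H_1(G;\F_p)$, then some hyperplane contains $\dim V-1$ of
them, so that
\begin{equation}\label{eq:span}
\mathrm d_p(G)\le K+1.
\end{equation}

Now suppose that $k(\cP)=K$. By \eqref{eq:z}, every hyperplane of $V$ contains
either none or exactly $K$ of the $pK$ roots, counted with multiplicity. In
particular the roots span $V$, and $\dim V=K+1$ by \eqref{eq:dp} and
\eqref{eq:span}.

Assume first that $K\ge2$. Let $W$ be spanned by $K-1$ independent roots, and let
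$c\ge K-1$ be the number of roots in $W$. Each of the $p+1$ hyperplanes containing
$W$ contains $K$ roots, so $pK=c+(p+1)(K-c)$. Thus $K=pc\ge p(K-1)$, which forces
$p=K=2$.

Assume next that $K=1$, so that every group presented by a member of $\cC_p$ has
$\mathrm d_p=2$. Let $H$ be the kernel of a non-zero $\chi$ that vanishes on a
root. Then $\mathrm d_p(H)=2$, and we claim that also $\mathrm d_p(H)\ge p-1$. Let
$G_0$ be defined by the plain relators of $\cP$ alone, let $H_0$ be the preimage
of $H$ in $G_0$, and put $M=H_1(H_0;\F_p)$. Then $\mathrm d_p(G_0)=2$, and
$\dim M\ge p+1$ by \eqref{eq:dp} and \eqref{eq:mult}. Let $\sigma$ generate
$G_0/H_0$, which acts on $M$.

The space $H_1(H;\F_p)$ is the quotient of $M$ by the images of the conjugates of
the power relators $w^p$. If $w\in H_0$, these images are zero. If $w\notin H_0$,
they are fixed by $\sigma$, because $w$ generates $G_0/H_0$ and commutes with
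$w^p$. The fixed space of $\sigma$ has the same dimension as
\[M/(\sigma-1)M=H_0/[H_0,G_0]H_0^p.\]
This is a central subgroup of index $p$ in $G_0/[H_0,G_0]H_0^p$. The latter is
therefore an abelian $p$-group, of rank at most $2$, so the fixed space has
dimension at most $2$. This proves the claim, and so $p\le3$. We have established
the first statement, and in all cases $(p-1)K\le2$.

For the second statement, suppose that the roots of $\cP$ do not span $V$. Then we
may pass to the kernel of a non-zero $\chi$ vanishing on all of them. This
multiplies $k$ by $p$, and replaces $N=\ker\psi$ by a subgroup of finite index,
which cannot decrease $b_1$. As $k$ is bounded, we may assume that the roots span
$V$. Now $G=N\rtimes\langle w\rangle$ for any root $w$, and $b_1(G)=0$ by Lemma
\ref{lem:stohr}. Thus $w$ has no non-zero fixed vector in the lattice
$A=H_1(N;\Z)/\mathrm{torsion}$. So $A$ is a torsion-free module of rank
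$j=b_1(N)/(p-1)$ over $\Z[\zeta]$, with $w$ acting as a primitive $p$th root of
unity $\zeta$. Then $G$ maps onto $A/(1-\zeta)A\times C_p\cong C_p^{\,j+1}$, so
$j\le K$ by \eqref{eq:span}. Hence $b_1(N)\le(p-1)K\le2$.
\end{proof}

We call a type \emph{Euclidean} if it is one of
\[(2,2),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).\]
These are exactly the lists of integers $m_i\ge2$ for which $\sum(1-1/m_i)$ equals
$1$ or $2$.

Suppose that $Q$ is a quotient of $G$ in which each $w_i$ has order exactly $m_i$.
Let $Y(Q)$ be the Cayley graph of $Q$ with respect to $X$, with one $2$-cell
attached along the loop $w_i^{m_i}$ for each $i$ and each coset
$y\langle w_i\rangle$. Its fundamental group is the kernel of $G\to Q$. The action
of $Q$ on $Y(Q)$ is free away from the centres of the $2$-cells, and the
stabiliser of a $2$-cell acts on it by rotations. This complex has often been used
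to find subgroups with infinite abelianisation; compare \cite{BMS,Al}.

The next proposition is stated in two forms, the second of which is for use in
Section 4.

\begin{prop}\label{prop:euclid}
Let $\cP$ be a marked presentation of $G$ with $e(\cP)=0$ and non-empty type.
Assume either that
\begin{enumerate}
\item[(a)] $G$ is not $p$-large, and let \emph{open} mean $p$-open; or that
\item[(b)] $G$ is not large, and let \emph{open} mean of finite index.
\end{enumerate}
Suppose that there is an open normal subgroup $N$ such that each $w_i$ has order
$m_i$ in $G/N$. Then the type of $\cP$ is Euclidean, and the quotient of $G$ by the
intersection $R$ of its open subgroups is virtually $\Z$ or $\Z^2$.
\end{prop}

\begin{proof}
Let $q$ be a prime dividing some $m_i$, so that $q=p$ in case (a). In both cases no
open subgroup of $G$ is $q$-large. Put $L=N\langle w_i^{m_i/q}\rangle$. Each
relator of $\cP_L$ has the form $u^m$, where $u$ has order exactly $m$ in
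$L/N\cong C_q$. So $m$ is $1$ or $q$, and the roots lie outside $N$. The value $q$
does occur, for the cycle of $w_i$ through the coset $L$. Hence $\cP_L\in\cC_q$,
and Proposition \ref{prop:class} gives $q\le3$ and $b_1(N)\le2$.

The complex $Y=Y(G/N)$ has Euler characteristic $-[G:N]e(\cP)=0$, so
$b_2(Y)=b_1(N)-1$. The $G/N$-invariant rational chains of $Y$ form a complex whose
terms have dimensions $1$, $|X|$ and $r$, and whose homology embeds in that of $Y$.
Comparing Euler characteristics,
\[\sum_i\Bigl(1-\frac1{m_i}\Bigr)=1-|X|+r\le1+b_2(Y)=b_1(N)\le2.\]
The left hand side is a positive integer, so the type is Euclidean. Also $N$ maps
onto $\Z$, so $G/R$ is infinite.

To determine $G/R$, consider all triples $(L,\cQ,\psi)$ in which $L$ is open in
$G$, $\cQ\in\cC_q$ presents $L$, and $\psi:L\to\F_q$ is non-zero on every root. We
have just seen that there is one. Choose one with $n=n(\cQ)$ maximal, and put
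$J=\ker\psi$. For each root of $\cQ$, take the power of it in $L$ on which $\psi$
equals $1$, and call these elements $y_1,\ldots,y_n$.

Let $M\le J$ be an open normal subgroup of $G$. For $x\in L/M$ with $\psi(x)=1$,
define
\[f(x)=\#\{(j,y):1\le j\le n,\ y\in J/M,\ yy_jy^{-1}=x\text{ in }L/M\}.\]
The average value of $f$ is $n$. If $f(x)>0$, then $x$ has order $q$, and we let
$L'$ be the preimage of $\langle x\rangle$ in $L$. The cosets of $L'$ in $L$ are
indexed by $J/M$, and $y_j$ fixes $L'y$ exactly when $yy_jy^{-1}=x$. Therefore
$f(x)=n(\cQ_{L'})$. As $(L',\cQ_{L'},\psi|_{L'})$ is one of our triples, we get
$f(x)\le n$. It follows that $f(x)=n$ for all $x$, so every such $x$ has order $q$.
Letting $M$ vary, we conclude that every element of $L/R$ outside $\bar J=J/R$ has
order $q$.

If $q=2$ then these elements invert $\bar J$, so $\bar J$ is abelian. If $q=3$ we
use a classical argument. Take $x\in\bar J$ and $y\in L/R$ outside $\bar J$, and
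put $a=yxy^{-1}$ and $b=y^2xy^{-2}$. The relations $(xy)^3=(x^{-1}y)^3=1$ give
\[xab=1=bax,\]
so $x$, $a$ and $b$ commute. Thus $x$ commutes with all its conjugates by elements
outside $\bar J$. For $h\in\bar J$ we have
$hxh^{-1}=(hah^{-1}\cdot hbh^{-1})^{-1}$, so $x$ commutes with $hxh^{-1}$ too.
Hence $\bar J$ is a product of finitely many abelian normal subgroups, and is
nilpotent by Fitting's theorem. Proposition \ref{prop:class} gives $b_1(J)\le2$, so
$\gamma_2(\bar J)/\gamma_3(\bar J)\otimes\Q$ has dimension at most one, and $y$
acts trivially on it. The identity $xab=1$ then shows that this space is zero. So
$\gamma_2(\bar J)$ is finite.

In both cases $\bar J$ is finitely generated, infinite and finite-by-abelian, with
$b_1(\bar J)\le2$. It is therefore virtually $\Z$ or $\Z^2$.
\end{proof}

We can now prove the theorem of the Introduction, which we restate for marked
presentations.

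\begin{thm}[Main Result]\label{thm:main}
Let $\cP$ be a marked presentation of $G$ whose exponents are powers of $p$, with
$e(\cP)\ge0$ and non-empty type. Then $G$ fails to be $p$-large if and only if its
largest residually-$p$ quotient is virtually abelian. In that event $e(\cP)=0$,
each $w_i$ has order $m_i$ in some finite $p$-quotient of $G$, and the type is
$(2,2)$, $(2,2,2,2)$, $(2,4,4)$ or $(3,3,3)$.
\end{thm}

\begin{proof}
Free groups are residually-$p$, so the largest residually-$p$ quotient of a
$p$-large group is not virtually abelian. Suppose that $G$ is not $p$-large. Then
$e(\cP)=0$ by Theorem \ref{thm:BT}.

We first dispose of roots whose order is too small; compare \cite{Th,Z2}. Suppose
that $m_i>1$ and that $w_i^{m_i/p}$ lies in every normal subgroup $N$ of $p$-power
index. Then all the relators of $\cP_N$ coming from $w_i$ are power relators, and
the reciprocals of their exponents sum to $[G:N]/m_i$. As $e(\cP_N)=0$, we obtain
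$\mathrm d_p(N)>k(\cP_N)\ge[G:N]/m_i$. So the derived $p$-series of $G$ satisfies
the condition of Theorem \ref{thm:La}, which is a contradiction.

Intersecting finitely many normal subgroups of $p$-power index, we find one modulo
which each $w_i$ has order $m_i$. Now Proposition \ref{prop:euclid}(a) completes
the proof.
\end{proof}

\section{Relators with arbitrary exponents}

Let $R(G)$ denote the \emph{finite residual} of $G$, that is, the intersection of
its finite index subgroups. Given a marked presentation of $G$, let $o_i$ be the
order of $w_i$ in $G/R(G)$. Following Zer\'on-Medina Laris \cite{Z1}, we call
$|X|-\sum1/o_i$ the \emph{residual deficiency}. He showed that $G$ is large when
this exceeds one. The following six groups, named as in \cite{CM}, all have
residual deficiency one and are virtually abelian:
\begin{align*}
D_\infty&=\langle a,b|a^2,b^2\rangle,&
\mathrm{pgg}&=\langle a,b|(ab)^2,(a^{-1}b)^2\rangle,\\
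\mathrm{p2}&=\langle a,b,c|a^2,b^2,c^2,(abc)^2\rangle,&
\mathrm{p3}&=\langle a,b|a^3,b^3,(ab)^3\rangle,\\
\mathrm{p4}&=\langle a,b|a^4,b^4,(ab)^2\rangle,&
\mathrm{p6}&=\langle a,b|a^2,b^3,(ab)^6\rangle.
\end{align*}

\begin{thm}\label{thm:general}
Let $G$ have a marked presentation with non-empty type and residual deficiency at
least one. Then $G$ is large unless $G/R(G)$ is one of these six groups. In the
exceptional case the type is Euclidean, $R(G)$ is perfect, and every element of
prime order in $G/R(G)$ is conjugate to a power of a root.
\end{thm}

\begin{proof}
Suppose that $G$ is not large, and write $R=R(G)$. Choose a normal subgroup $N$ of
finite index such that each $w_i$ has order $o_i$ in $G/N$. Then $\cP_N$ has
$[G:N]/o_i$ relators of exponent $m_i/o_i$ for each $i$. Its deficiency is
\[1+[G:N]\Bigl(|X|-1-\sum1/o_i\Bigr)\ge1,\]
so $N$ maps onto $\Z$. If this deficiency exceeded one, we could regard all the
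relators as plain and apply Lemma \ref{lem:stohr}. If some $m_i/o_i$ exceeded one,
we could do the same after keeping just one power relator. So $o_i=m_i$ for all $i$
and $e(\cP)=0$. By Proposition \ref{prop:euclid}(b), the type is Euclidean and
$\Gamma=G/R$ has a finite index subgroup $A\cong\Z^j$ with $j=1$ or $2$.

Finitely generated metabelian groups are residually finite \cite{Hall}. Hence
$G/[R,R]$ is residually finite, so $R$ is perfect and the complex $Y=Y(\Gamma)$ has
$H_1(Y;\Z)=0$. The group $A$ acts freely on $Y$, and the quotient is a finite
complex of Euler characteristic zero. Thus the ranks of the $\Z A$-modules
$H_i(Y;\Z)$ have alternating sum zero. The ranks of $H_0$ and $H_1$ are zero, so
that of $H_2$ is zero too. But $H_2$ is a submodule of a free $\Z A$-module, so it
vanishes and $Y$ is acyclic.

By Smith theory \cite[VII.10]{Br}, an element of prime order acting on a finite
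dimensional acyclic complex has a non-empty connected fixed set. In $Y$ this set
must be the centre of a single $2$-cell. So each element of prime order in $\Gamma$
is conjugate to a power of a root, and has finite centraliser. It follows that
$\Gamma$ has no non-trivial finite normal subgroup, and so it is a crystallographic
group of dimension $j$. It has torsion, and if $j=2$ it contains no reflection,
since a reflection commutes with a non-trivial translation. By the classification
in \cite[Chapter 4]{CM}, $\Gamma$ is one of the six groups listed.
\end{proof}

\begin{rem*}
Conversely, a group with $G/R(G)$ virtually abelian is not large. The finite
residual cannot be left out of the statement. Baumslag \cite{Bau} showed that $c$
dies in every finite quotient of $\langle c,t\,|\,c^{c^t}=c^2\rangle$. Amalgamating
this group with $D_\infty$ along $t=ab$ gives a presentation of $2$-deficiency one
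and type $(2,2)$, for which $G/R(G)\cong D_\infty$ and $R(G)\neq1$.
\end{rem*}

\section{Applications}

\subsection{Burnside-type presentations and Coxeter groups}

The following is immediate from Theorem \ref{thm:main}.

\begin{cor}
Let $q>1$ be a power of $p$ and let $d\ge2$, with $(q,d)$ not equal to $(2,2)$,
$(2,3)$ or $(3,2)$. Then
\[\langle x_1,\ldots,x_d|w_1^q,\ldots,w_{q(d-1)}^q\rangle\]
is $p$-large for every choice of the words $w_i$.
\end{cor}

In particular, any presentation with three generators and six cubes as relators
defines a $3$-large group. Two such groups were previously shown to be $3$-large by
computer: the $3$-Coxeter subgroup $S_4(3)$ in \cite[Section 4]{BT}, and the
example in \cite[Section 3]{Th}.

\subsection{Virtually soluble groups}

Section 5 of \cite{BT} lists the virtually soluble groups of deficiency one, and
asks which further virtually soluble groups have $p$-deficiency one. It is shown
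there that none exist for $p\ge7$, and the case $p=5$ is left open.

\begin{cor}
Let $G$ be virtually soluble, with a finite presentation of $p$-deficiency one
which is not of deficiency one. Then either $p=2$ and $G$ is $D_\infty$,
$\mathrm{pgg}$, $\mathrm{p2}$ or $\mathrm{p4}$, or $p=3$ and $G$ is $\mathrm{p3}$.
\end{cor}

\begin{proof}
Mark the presentation by the numbers $p^{\nu_p(r)}$. As $G$ is not large, Theorem
\ref{thm:main} shows that the residual deficiency is one, so Theorem
\ref{thm:general} applies. The group $R(G)$ is perfect and lies in a soluble
subgroup of finite index, so it is trivial. Thus $G$ is one of the six groups, and
all its elements of prime order have order $p$.
\end{proof}

\subsection{Generalised triangle groups}

These are the groups
\[G=\langle a,b|a^l,b^m,w^n\rangle,\qquad
w=a^{\alpha_1}b^{\beta_1}\cdots a^{\alpha_s}b^{\beta_s},\]
where $l,m,n\ge2$, $0<\alpha_j<l$ and $0<\beta_j<m$. Baumslag, Morgan and Shalen
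\cite{BMS} proved that $G$ is large if $1/l+1/m+1/n<1$, and that it has a finite
index subgroup mapping onto $\Z$ in the case of equality. See \cite{How} for
related work on free subgroups. Using their representations, we obtain largeness in
the case of equality as well, provided that $s\ge2$.

\begin{cor}
If $1/l+1/m+1/n=1$ and $s\ge2$, then $G$ is large.
\end{cor}

\begin{proof}
Put $\lambda=e^{\pi i/l}$ and $\mu=e^{\pi i/m}$, and consider the matrices
\[A=\begin{pmatrix}\lambda&u\\0&\lambda^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix}\mu&0\\1&\mu^{-1}\end{pmatrix}\]
over $\C[u]$. Then $A^l=B^m=-I$. The trace $\tau(u)$ of $w(A,B)$ has degree $s$,
with leading coefficient
$\prod_j\frac{\sin(\alpha_j\pi/l)\sin(\beta_j\pi/m)}{\sin(\pi/l)\sin(\pi/m)}$. Let
$U(x)=\prod_{j=1}^{n-1}(x-2\cos(j\pi/n))$. By the Cayley--Hamilton theorem,
$C^n-U(\tr C)\,C$ is scalar for any $2\times2$ matrix $C$ of determinant one. So
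$A$ and $B$ define a representation of $G$, modulo scalars, over the ring
$\Lambda=\C[u]/(U(\tau))$. Its image is finitely generated and acts faithfully by
conjugation on the finite dimensional space $M_2(\Lambda)$. It is therefore
residually finite, and the representation factors through $G/R(G)$.

Specialising $u$ to a solution of $\tau(u)=2\cos(\pi/n)$ shows that $a,b,w$ have
orders $l,m,n$ in $G/R(G)$. Suppose that $G$ is not large. One of these orders
exceeds two, so by Theorem \ref{thm:general}, $G/R(G)$ is a plane group without
reflections. Suitable powers $a^\alpha$ and $b^\beta$, with $0<\alpha<l$ and
$0<\beta<m$, are then rotations through $2\pi/l$ and $2\pi/m$, and their product is
a rotation of order $n$. So for $C=A^\alpha B^\beta$, the matrix $U(\tr C)\,C$ is
scalar over $\Lambda$. The lower left entry of $C$ is a non-zero constant, and
hence $U(\tau)$ divides $U(\tr C)$. These polynomials have degrees $s(n-1)$ and
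$n-1$, so $s=1$.
\end{proof}

\section{Linear growth of homology and property (T)}

All of our $p$-large groups have series along which $\mathrm d_p$ grows linearly in
the index. Lackenby \cite{La1} showed that a finitely presented group with such a
series is either large or has property ($\tau$) with respect to it. He asked
whether the first alternative always holds, and showed that a counterexample would
give rise to asymptotically good codes. We go in the other direction, starting from
the expander codes of Tanner \cite{Ta} and of Sipser and Spielman \cite{SS}. Recall
that a group with property (T) is not large.

\begin{thm}\label{thm:T}
\begin{enumerate}
\item For every prime $p$, there is a finitely presented group $G$ with property
(T) and a strictly descending chain of normal subgroups $G_i$ of $p$-power index,
such that $\inf_i\mathrm d_p(G_i)/[G:G_i]>0$.
\item There is a constant $C$ and there are $2$-elementary presentations $\cP$, with
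$k(\cP)$ arbitrarily large and $n(\cP)\le Ck(\cP)$, which define groups with
property (T).
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma_i$ be the congruence subgroup of level $p^i$ in $\mathrm{SL}_3(\Z)$. The
group $\Gamma=\Gamma_1$ is finitely presented and has (T), and the $\Gamma_i$ are
normal in it with $p$-power index.

By the Gilbert--Varshamov bound there is $\delta>0$ with the following property. For
all large $\Delta$, there is a subspace $W\le\F_p^\Delta$ of codimension at most
$\Delta/3$ whose non-zero vectors have at least $\delta\Delta$ non-zero coordinates.
Take a finite symmetric generating set of $\Gamma$ containing the identity, and let
$s_1,\ldots,s_\Delta$ list, with multiplicity, all products of a fixed large number
of generators. By property (T), we can arrange that in every unitary representation
$\pi$ of $\Gamma$,
\begin{equation}\label{eq:gap}
\|T-E\|\le\delta/2,\qquad\text{where }T=\frac1\Delta\sum_j\pi(s_j)
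\end{equation}
and $E$ is the projection onto the $\Gamma$-invariant vectors.

Let $M$ be the $\F_p\Gamma$-module with generators $x_1,\ldots,x_\Delta$ and
relations
\[\sum_jh_jx_j=0,\qquad\sum_jh_js_jx_j=0,\]
for $h$ in a basis of $W^\perp$. There are at most $2\Delta/3$ relations, so the
coinvariants of $\Gamma_i$ on $M$ have dimension at least $[\Gamma:\Gamma_i]\Delta/3$.
Thus
\begin{equation}\label{eq:growth}
\mathrm d_p(M\rtimes\Gamma_i)\ge[\Gamma:\Gamma_i]\Delta/3.
\end{equation}

We claim that $M\rtimes\Gamma$ has (T). Let $\pi$ be a unitary representation with
almost invariant vectors. Let $P_j$ and $Q_j$ be the projections onto the orthogonal
complements of the vectors fixed by $x_j$ and by $s_jx_j$ respectively. Define $P$
and $Q$ in the same way for the finite groups $\langle x_1,\ldots,x_\Delta\rangle$
and $\langle s_1x_1,\ldots,s_\Delta x_\Delta\rangle$. All these projections and their
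conjugates commute, since $M$ is abelian and normal. The values of a non-trivial
character of either finite group on its generators give a non-zero vector of $W$.
Hence
\[\sum_jP_j\ge\delta\Delta P,\qquad\sum_jQ_j\ge\delta\Delta Q.\]

Let $v$ be $\Gamma$-invariant. Both $Q$ and $\pi(s_j)P\pi(s_j)^{-1}$ dominate
$Q_j=\pi(s_j)P_j\pi(s_j)^{-1}$, and so
\[\langle\pi(s_j)Pv,Qv\rangle\ge\langle Q_jv,v\rangle=\langle P_jv,v\rangle.\]
Averaging over $j$ and using \eqref{eq:gap}, we find that
\[\delta\max(\|Pv\|^2,\|Qv\|^2)\le\langle TPv,Qv\rangle
\le\|EPv\|\,\|Qv\|+\tfrac\delta2\|Pv\|\,\|Qv\|.\]
This gives $\|EPv\|\ge\frac\delta2\|Pv\|$. In other words, the positive operator
$D=EPE$ on the range of $E$ satisfies $D^2\ge\frac{\delta^2}4D$, so its spectrum
misses the interval $(0,\delta^2/4)$. If $v_\alpha$ are almost invariant unit
vectors, then $\|v_\alpha-Ev_\alpha\|\to0$ by \eqref{eq:gap}, and
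$\|Pv_\alpha\|\to0$. So $0$ is in the spectrum of $D$, and being isolated it is an
eigenvalue. An eigenvector is fixed by $\Gamma$ and by every $x_j$, which proves the
claim.

Shalom \cite[Theorem 6.7]{Sh} proved that if $\langle X|r_1,r_2,\ldots\rangle$ has
(T), with $X$ finite, then so does $\langle X|r_1,\ldots,r_l\rangle$ for all large
$l$. So $M\rtimes\Gamma$ is a quotient of a finitely presented group $G$ with (T).
The preimages $G_i$ of the subgroups $M\rtimes\Gamma_i$ satisfy (1), by
\eqref{eq:growth}.

For (2), let $p=2$ and fix a finite presentation $\langle Y|S\rangle$ of $\Gamma$. We
present the group $(M\rtimes\Gamma)\times C_2\times C_2$, which has (T), on the
generators $Y$, $x_1,\ldots,x_\Delta$, $z_1$, $z_2$. The plain relators are $S$, words
representing the relations of $M$, and
\[z_1^2,\quad z_2^2,\quad[z_1,z_2],\quad[z_1,y],\quad[z_2,y]\qquad(y\in Y).\]
The power relators are the infinitely many words $(uz)^2$, where
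$z\in\{z_1,z_2,z_1z_2\}$ and $u$ lies in the subgroup $U$ generated by the conjugates
of the $x_j$ by words in $Y$. They say that $z_1$, $z_2$ and $z_1z_2$ all invert $U$.
This makes $U$ an elementary abelian $2$-group centralised by $z_1$ and $z_2$, so the
presentation is correct.

By Shalom's theorem we retain (T) on keeping the plain relators and finitely many of
the power relators. The resulting presentation $\cP$ is $2$-elementary, since every
root has non-trivial image in $C_2\times C_2$. Also
$k(\cP)\ge\Delta/3-|S|-|Y|-2$, which is positive if $\Delta$ was chosen large enough.
The preimage of $\Gamma_i$ has (T), is normal and contains all the roots. Rewriting
for it therefore multiplies both $k$ and $n$ by $[\Gamma:\Gamma_i]$, which proves (2).
\end{proof}

Two matters are not settled here. We have said nothing new about presentations of
deficiency one. No criterion depending only on the type can decide these, as $\Z^2$
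and $F_2\times\Z$ show. Below $p$-deficiency one, we do not know the best constant in
Theorem \ref{thm:below}, nor whether the hypothesis on the roots is needed.

\begin{question*}
Let $p\ge5$. Is there $\varepsilon>0$ such that, whenever $k\ge1$, adding at most
$(p+\varepsilon)k$ arbitrary $p$th powers to a presentation of deficiency $k+1$ gives a
$p$-large group?
\end{question*}

Theorem \ref{thm:main} is the corresponding statement with $\varepsilon=0$.

\begin{thebibliography}{99}

\bibitem{Al} D. Allcock, \emph{Spotting infinite groups}, Math. Proc. Cambridge
Philos. Soc. 125 (1999), 39--42.

\bibitem{BS} Y. Barnea and J.-C. Schlage-Puchta, \emph{On $p$-deficiency in groups},
arXiv:1106.3255.

\bibitem{BP} B. Baumslag and S. J. Pride, \emph{Groups with two more generators than
relators}, J. London Math. Soc. 17 (1978), 425--426.

\bibitem{Bau} G. Baumslag, \emph{A non-cyclic one-relator group all of whose finite
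quotients are cyclic}, J. Austral. Math. Soc. 10 (1969), 497--498.

\bibitem{BMS} G. Baumslag, J. W. Morgan and P. B. Shalen, \emph{Generalized triangle
groups}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 25--31.

\bibitem{Br} K. S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{BT} J. O. Button and A. Thillaisundaram, \emph{Applications of $p$-deficiency
and $p$-largeness}, arXiv:1007.2845.

\bibitem{CM} H. S. M. Coxeter and W. O. J. Moser, \emph{Generators and relations for
discrete groups}, 4th ed., Springer, 1980.

\bibitem{Hall} P. Hall, \emph{On the finiteness of certain soluble groups}, Proc. London
Math. Soc. 9 (1959), 595--622.

\bibitem{How} J. Howie, \emph{Free subgroups in groups of small deficiency}, J. Group
Theory 1 (1998), 95--112.

\bibitem{La1} M. Lackenby, \emph{Large groups, property ($\tau$) and the homology growth
of subgroups}, arXiv:math/0509036.

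\bibitem{La2} M. Lackenby, \emph{Detecting large groups}, J. Algebra 324 (2010),
2636--2657.

\bibitem{SP} J.-C. Schlage-Puchta, \emph{A $p$-group with positive rank gradient},
J. Group Theory 15 (2012), 261--270.

\bibitem{Sh} Y. Shalom, \emph{Rigidity of commensurators and irreducible lattices},
Invent. Math. 141 (2000), 1--54.

\bibitem{SS} M. Sipser and D. A. Spielman, \emph{Expander codes}, IEEE Trans. Inform.
Theory 42 (1996), 1710--1722.

\bibitem{St} R. St\"ohr, \emph{Groups with one more generator than relators}, Math. Z.
182 (1983), 45--47.

\bibitem{Ta} R. M. Tanner, \emph{A recursive approach to low complexity codes}, IEEE
Trans. Inform. Theory 27 (1981), 533--547.

\bibitem{Th} A. Thillaisundaram, \emph{Groups of $p$-deficiency one}, arXiv:1108.0274.

\bibitem{Z1} M. Zer\'on-Medina Laris, \emph{Residual deficiency}, arXiv:1304.5061.

\bibitem{Z2} M. Zer\'on-Medina Laris, \emph{Positive rank gradient and $p$-largeness for
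groups defined by presentations with $p$-deficiency less than or equal to one},
arXiv:1306.2467.

\end{thebibliography}

\end{document}
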